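\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{problem}{Problem}

\title{Sharp integrality in Schmidt's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Define rational numbers $c_k^{(r,s)}$ by
$\sum_k\binom nk^r\binom{n+k}k^r=\sum_k\binom nk^s\binom{n+k}k^sc_k^{(r,s)}$.
Zudilin proved that they are integers when $s=1$. We show that
$\binom{2n}n^{s-1}c_n^{(r,s)}$ is always an integer and that the exponent
is sharp. For each $s\ge2$ we find exactly how long the sequence can stay
integral when $r\ne s$. This proves one conjecture of Guo and Zeng and
disproves another. For $s=1$ we strengthen integrality to a supercongruence.
\end{abstract}

\maketitle

\section{Stating the problem and the results}

Put $B(n,k)=\binom nk\binom{n+k}k=\binom{2k}k\binom{n+k}{2k}$.
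The question below goes back to A.\,L.~Schmidt \cite{Sc1} for $s=1$, and to
V.\,J.\,W.~Guo and J.~Zeng \cite{GZ2} for $s>1$.

\begin{problem}
Given positive integers $r$ and $s$, let the rational numbers $c_k^{(r,s)}$
solve the triangular system
\begin{equation}\label{def}
\sum_{k=0}^nB(n,k)^r=\sum_{k=0}^nB(n,k)^sc_k^{(r,s)},\qquad n=0,1,2,\dots.
\end{equation}
When are they integers, and what denominators can they have otherwise?
\end{problem}

For $s=1$, integrality was established by Schmidt \cite{Sc2} and V.~Strehl
\cite{St} when $r=2$, by Strehl when $r=3$, and by W.~Zudilin \cite{Zu} for
every $r$. Shorter proofs \cite{GZ1,Th} and $q$-analogues \cite{GJZ,GZ2}
followed. For $s>1$, Guo and Zeng made two conjectures \cite[Section~4]{GZ2}:
\begin{itemize}
\item[(A)] for every $s>1$ and $n\ge0$, some $r>s$ makes
$c_0^{(r,s)},\dots,c_n^{(r,s)}$ integers;
\item[(B)] for every $r>s>1$, some $c_n^{(r,s)}$ is not an integer.
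\end{itemize}
In support of (A) they found that for $s=2$ and $n=3,4,5$ the least such
exponents are $r=7,32,212$. We know of no earlier resolution of either
conjecture.

Our first theorem contains Zudilin's as the case $s=1$, and proves (B).
We write $v_p$ for the $p$-adic valuation.

\begin{theorem}\label{T1}
The numbers $\binom{2n}n^{s-1}c_n^{(r,s)}$ are integers for all $r,s\ge1$.
For distinct $r,s\ge2$ the exponent $s-1$ cannot be lowered: for every prime
$p\nmid6(r-s)$ there is an $n$ with $p/2<n\le p-2$ and
$v_p(c_n^{(r,s)})=1-s$.
\end{theorem}

The second theorem is our main result. It shows that (A) is false for every
$s>1$, and gives (B) with an optimal bound independent of $r$.

\begin{theorem}\label{T2}
Put $N(2)=14$, $N(3)=18$ and $N(s)=8$ for $s\ge4$. If $s\ge2$ and $r\ne s$,
then $c_n^{(r,s)}$ is not an integer for some $n\le N(s)$. On the other hand,
for each $s\ge2$ there are infinitely many $r>s$ such that $c_n^{(r,s)}$ is
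an integer for all $n<N(s)$.
\end{theorem}

In Schmidt's original case, more than integrality holds.

\begin{theorem}\label{T3}
Let $r\ge2$ and $n,a\ge1$. If $p$ is a prime and $p^a\mid n$, then
$c_n^{(r,1)}\equiv c_{n/p}^{(r,1)}\pmod{p^{2a}}$. Consequently, all the numbers
$n^{-2}\sum_{d\mid n}\mu(n/d)\,c_d^{(r,1)}$ are integers.
\end{theorem}

The case $r=2$ (the Franel numbers) is known; see \cite{Co,Sb}. The exponent
$2$ cannot be raised in general, since
$c_5^{(3,1)}-c_1^{(3,1)}=1657900$ is not divisible by $5^3$.

\section{Triangular preliminaries}

Write $c_n=c_n^{(r,s)}$ and $t=r-s$. Then \eqref{def} says that $c_0=1$ and
\[
E_n:=\sum_{k=1}^nB(n,k)^s\bigl(c_k-B(n,k)^t\bigr)=0,\qquad n\ge1.
\]
In particular, $c_1=2^t$ and $c_2=2\cdot6^t-2^t$. For rational numbers,
$x\equiv y\pmod{p^m}$ means $v_p(x-y)\ge m$.

The first half of Theorem~\ref{T1} is a short deduction from the following
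result, conjectured by Strehl and proved by Zudilin.

\begin{proposition}[{\cite[Theorem~2]{Zu}}]\label{P1}
Define $\theta_{k,j}^{(s)}$ by
$\binom{n+j}{2j}^s=\sum_{k=j}^n\binom{n+k}{2k}\theta_{k,j}^{(s)}$ for $n\ge j$.
Then $u_{k,j}^{(s)}=\binom{2k}k^{-1}\binom{2j}j\theta_{k,j}^{(s)}$ is an integer.
\end{proposition}

For the second half we lift the familiar symmetry $n\mapsto p-1-n$ of
Ap\'ery-type sums to the modulus $p^2$. Expansions of this kind go back to
Gessel \cite{Ge}. Put $h_{m,k}=\sum_{i=m-k+1}^{m+k}1/i$.

\begin{proposition}\label{P2}
Let $r,s\ge2$ and $m\ge1$, and let $p>2m+1$ be a prime. If $v_p(c_k)\ge2-s$
for all $k\le p-1-m$, then
\begin{equation}\label{refl}
\sum_{k=1}^mh_{m,k}B(m,k)^s\bigl(rB(m,k)^t-sc_k\bigr)\equiv0\pmod p.
\end{equation}
\end{proposition}

\begin{proof}
The numbers $c_1,\dots,c_m$ are $p$-integral, because $p\nmid B(k,k)$ for
$k\le m$. Let $n=p-1-m$. From $B(n,k)=k!^{-2}\prod_{i=n-k+1}^{n+k}i$ we get
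$B(n,k)\equiv B(m,k)(1-ph_{m,k})\pmod{p^2}$ for $k\le m$, and $p\mid B(n,k)$
for $m<k\le n$. So the terms of $E_n$ with $k>m$ vanish modulo $p^2$, and
$E_n-E_m$ is congruent modulo $p^2$ to $p$ times the sum in \eqref{refl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Consider the lower triangular matrices
$M_s=\bigl(\binom{n+k}{2k}^s\bigr)$, $U_s=(u_{k,j}^{(s)})$ and
$D=\operatorname{diag}\binom{2k}k$. By definition, $M_sD=M_1DU_s$.
The system \eqref{def} reads $M_rD^r\mathbf1=M_sD^s\mathbf c$, whence
\[
D^{s-1}\mathbf c=U_s^{-1}U_rD^{r-1}\mathbf1.
\]
The right side is integral, since $U_r$ and $U_s$ are integral with unit
diagonal.

For $m=1$, the congruence \eqref{refl} is $\frac32\,2^rt\equiv0\pmod p$.
Hence if $p\nmid6t$, some $n\le p-2$ has $v_p(c_n)\le1-s$. For $n<p$ the
valuation $v_p\binom{2n}n$ is $1$ if $n>p/2$ and $0$ otherwise. The first part
now forces $n>p/2$ and $v_p(c_n)=1-s$.
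\end{proof}

When $p\mid t$, the case $m=2$ of \eqref{refl} becomes
$-\frac54s\,6^s(6^t-2^t)\equiv0$. Together with the case $m=1$, this gives,
for $r,s\ge2$ and primes $p\ge7$ not dividing $s$,
\begin{equation}\label{three}
c_1,\dots,c_{p-2}\in\mathbb Z\quad\Longrightarrow\quad3^t\equiv1\pmod p.
\end{equation}
In the opposite direction we have the following criterion.

\begin{proposition}\label{P3}
Let $t>0$. Then $\binom{2n}n^sc_n\equiv0\pmod{2^r}$ for $n\ge1$. If $p$ is an
odd prime and $(p-1)p^{s-1}\mid t$, then
$\binom{2n}n^s(c_n-1)\equiv0\pmod{p^s}$. In that case $c_n\equiv1\pmod{p^s}$
when $p\nmid\binom{2n}n$, and $c_n$ is $p$-integral when
$p^2\nmid\binom{2n}n$.
\end{proposition}

\begin{proof}
The matrix $M_s^{-1}$ is integral. The entries of
$M_sD^s(0,c_1,c_2,\dots)^{\mathsf T}$ are $\sum_{k\ge1}B(n,k)^r$, and $B(n,k)$
is even for $k\ge1$. The entries of $M_sD^s(\mathbf c-\mathbf1)$ are
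$\sum_k(B(n,k)^r-B(n,k)^s)$, which are divisible by $p^s$ by Euler's theorem.
\end{proof}

Obstructions to (A) should therefore be sought at indices where $\binom{2n}n$
has an odd square factor. For $n\le18$ these are $n=5,8,14,15,16,17$ for the
prime $3$, and $n=13,14,18$ for the prime $5$. We treat the two primes in turn.
The numerical coefficients below are exact residues, computed from the
integers $B(n,k)$.

\section{The prime 3}

In this section $s\ge2$, $t\ge2s$, and \emph{integral} means $3$-integral.
Modulo $3^{3s}$ we may drop $B(n,k)^r$ whenever $3\mid B(n,k)$. The numbers
$c_1,\dots,c_4$ are integral (use Theorem~\ref{T1} for $c_3,c_4$), and
$c_2\equiv-c_1\pmod{3^{2s}}$. We shall use the rows
\[
\begin{array}{c|l}
n&B(n,1),\dots,B(n,n)\\\hline
3&12,\ 30,\ 20\\
5&30,\ 210,\ 560,\ 630,\ 252\\
6&42,\ 420,\ 1680,\ 3150,\ 2772,\ 924\\
7&56,\ 756,\ 4200,\ 11550,\ 16632,\ 12012,\ 3432\\
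8&72,\ 1260,\ 9240,\ 34650,\ 72072,\ 84084,\ 51480,\ 12870
\end{array}
\]

\begin{proposition}\label{P4}
The number $c_5$ is integral exactly when $t$ lies in a certain residue class
modulo $3^{2s-3}$, which consists of multiples of $3^{s-1}$. For such $t$, the
numbers $c_6$ and $c_7$ are integral, and $c_8$ is integral if and only if
$s\le3$.
\end{proposition}

\begin{proof}
Put $f(s)=56^s+35^s-140^s-5^s$. The equation $E_5-28^sE_3=0$ gives
\begin{equation}\label{c5}
630^sc_4+252^sc_5\equiv2^t\bigl(560^s(280^t-10^t)+6^sf(s)\bigr)\pmod{3^{3s}}.
\end{equation}
So $c_5$ is integral if and only if
$560^s(280^t-10^t)\equiv-6^sf(s)\pmod{3^{2s}}$. For $t\ne t'$, the difference
\[
(280^t-10^t)-(280^{t'}-10^{t'})=10^t(28^t-28^{t'})+(10^t-10^{t'})(28^{t'}-1)
\]
has valuation $3+v_3(t-t')$. Hence $t\mapsto(280^t-10^t)/27$ permutes the
residues modulo any power of $3$ and fixes $0$. Also
$f(s)\equiv(5-3)^s+(5+3)^s-2\cdot5^s\equiv0\pmod9$, so $3^{s+2}\mid6^sf(s)$.
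The first assertion follows.

Let $c_5$ be integral. Then $10^t\equiv28^t\equiv1\pmod{3^s}$. Taken modulo
$3^s$, the equations $E_6=E_7=0$ show that $c_6,c_7$ are integral, and $E_3=0$
gives $c_3\equiv2^t$. Dividing $E_6$ by $42^s$, we find
\[
22^sc_6\equiv-2^t(1-10^s+40^s)\pmod{3^s}.
\]
In row $8$, only $9240=924\cdot10$ and $84084=924\cdot91$ are not divisible
by $9$, and $v_3(12870)=2$. Thus $c_8$ is integral if and only if
\begin{equation}\label{c8}
10^sc_3+91^sc_6\equiv0\pmod{3^s},
\end{equation}
that is, if and only if $3^s$ divides $g(s)=(3640^s-220^s)-(910^s-91^s)$.
We have $3640-220=9\cdot380$, $910-91=9\cdot91$ and
$220\equiv91\equiv1\pmod3$. By the binomial theorem,
$g(s)/(9s)\equiv380-91\equiv1\pmod3$. Hence $v_3(g(s))=2+v_3(s)$, and this is
at least $s$ exactly for $s=2,3$.
\end{proof}

\begin{proposition}\label{P5}
Let $s\in\{2,3\}$ and $t=3^{2s-3}\tau$, with $\tau$ a positive even integer.
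Then $c_1,\dots,c_{13}$ are integral, and $c_{14}$ is integral if and only if
$\tau\equiv(-1)^s\pmod3$. If $s=3$ and $\tau\equiv-1\pmod3$, then
$c_{15},c_{16},c_{17}$ are integral as well.
\end{proposition}

\begin{proof}
Since $f(2)=-9\cdot1696$ and $f(3)=-27\cdot93542$, division of \eqref{c5} by
$3^{2s}$ shows that $c_5$ is integral and
\begin{equation}\label{c45}
c_4+c_5\equiv(-1)^s\tau-1\pmod3.
\end{equation}
By Propositions~\ref{P3} and~\ref{P4}, $c_1,\dots,c_{13}$ are integral.
The following valuations tell which terms can be dropped from here on:
\[
\begin{array}{c|l}
n&v_3B(n,1),\dots,v_3B(n,n)\\\hline
9&2\ 2\ 1\ 2\ 2\ 1\ 2\ 2\ 0\\
10&0\ 3\ 1\ 1\ 3\ 1\ 1\ 4\ 0\ 0\\
11&1\ 1\ 1\ 2\ 2\ 1\ 3\ 3\ 0\ 1\ 1\\
12&1\ 1\ 0\ 2\ 2\ 2\ 3\ 3\ 0\ 1\ 1\ 0\\
14&1\ 1\ 0\ 2\ 2\ 2\ 3\ 3\ 0\ 1\ 1\ 0\ 3\ 3\\
15&1\ 1\ 1\ 2\ 2\ 1\ 3\ 3\ 0\ 1\ 1\ 2\ 3\ 3\ 2\\
16&0\ 3\ 1\ 1\ 3\ 1\ 1\ 4\ 0\ 0\ 4\ 2\ 2\ 4\ 2\ 2\\
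17&2\ 2\ 1\ 2\ 2\ 1\ 2\ 2\ 0\ 3\ 3\ 2\ 3\ 3\ 2\ 3\ 3
\end{array}
\]
Note that $x\equiv y\pmod9$ implies $x^s\equiv y^s\pmod{3^s}$ for integral
$x,y$. With $\beta=B(m,k)$ and $\rho=B(n,k)/\beta$, the $k$th term of
$E_n-\lambda^sE_m$ is
\begin{equation}\label{term}
\beta^s(\rho^s-\lambda^s)(c_k-\beta^t)-\beta^r\rho^s(\rho^t-1).
\end{equation}
Whenever $3\nmid\beta$ below, we shall have
$\rho\equiv\lambda\equiv1\pmod{27}$. Then
$\rho^t-1\equiv t(\rho-1)\pmod{3^{3s}}$, and
$c_k\equiv\beta^t\equiv1\pmod{3^s}$ by Proposition~\ref{P3}. In particular,
such a term vanishes modulo $3^{2s}$.

In $E_{11}-E_9$ we have $\rho=\frac{13}4,\frac{68}5,190$ for $k=3,6,9$, so
these terms vanish modulo $3^{2s}$. What remains is
$(-1)^s(c_1+c_2)+c_{10}+c_{11}\equiv0\pmod{3^s}$. With Proposition~\ref{P3}
and \eqref{c8}, this gives
\begin{equation}\label{signs}
c_1\equiv c_3\equiv c_9\equiv c_{10}\equiv1,\qquad
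c_2\equiv c_6\equiv c_{11}\equiv-1\pmod{3^s}.
\end{equation}
For $s=3$ we have $54\mid t$ and
$E_9\equiv48620^3(c_9-1)+27(c_3+c_6)\pmod{81}$, so even $c_9\equiv1\pmod{81}$.

\smallskip
\emph{The index $14$.} Consider $E_{14}-325^sE_{12}$ modulo $3^{3s}$. Here
$3\nmid\beta$ only for $k=3,9,12$, where $v_3(\rho-325)=5,4,\infty$. By the
congruences just proved, the first part of \eqref{term} vanishes in all three
cases. The terms $k=6,7,8,13$ vanish entirely. The other terms with $k<14$,
divided by $3^{2s}$, have these residues modulo $3^s$:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|ccccccccc}
k&1&2&3&4&5&9&10&11&12\\\hline
\rho&\frac{35}{26}&\frac{20}{11}&\frac{136}{55}&\frac{17}5&\frac{19}4&
\frac{253}{10}&46&100&325\\
s=2&c_1&7c_2&-3\tau&3c_4&3c_5&0&4c_{10}&c_{11}&-3\tau\\
s=3&8c_1&-4c_2&3\tau&9c_4&9c_5&9\tau&13c_{10}&-2c_{11}&-12\tau
\end{array}
\]
By \eqref{c45} and \eqref{signs}, the last two rows add up to $3(1-\tau)$
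modulo $9$ and $-9(1+\tau)$ modulo $27$. Since $v_3\binom{28}{14}=3$, the
number $c_{14}$ is integral exactly when the relevant sum vanishes.

\smallskip
\emph{The indices $15,16,17$.} Let $s=3$ and $\tau\equiv-1\pmod3$. Reducing
coefficients, and using $c_2\equiv-c_1\pmod{3^6}$ in the second line, we get
\begin{alignat*}2
E_7&\equiv-3^3(c_3-c_4+c_6-c_7)&&\pmod{3^4},\\
E_8-E_6&\equiv3^6(-1+c_3-c_6-c_4-c_5-c_7-c_8)&&\pmod{3^7},\\
E_{15}-E_{11}&\equiv\tbinom{30}{15}^3c_{15}-3^5(c_3+c_6)&&\pmod{3^6}.
\end{alignat*}
The second line gives $c_4+c_5+c_7+c_8\equiv1\pmod3$, and the third shows that
$c_{15}$ is integral. Then
\[
E_{16}-E_{10}\equiv\tbinom{32}{16}^3c_{16}-3^5(c_3-c_4+c_6-c_7)\pmod{3^6},
\]
so $c_{16}$ is integral by the first line.

Finally, take $E_{17}-E_{15}+E_{11}-E_9$ modulo $3^9$. The terms
$k=3,6,12,13,14,15,16$ vanish. For $k=9$ we have $B(n,9)=48620(1+27u_n)$ with
$u_{17}=57862$, $u_{15}=4985$ and $u_{11}=7$. Since
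$u_{17}-u_{15}+u_{11}=9\cdot5876$, formula \eqref{term} with $m=9$ and
$\lambda=1$ shows that this term is $-3^8\tau$. Altogether,
\[
-\tbinom{34}{17}^3c_{17}\equiv3^6\bigl(5c_1+8c_2+7c_{10}+4c_{11}
-9(c_4+c_5+c_7+c_8)-9\tau\bigr)\pmod{3^9}.
\]
The bracket is $-9(1+\tau)\equiv0$ modulo $27$. Hence $c_{17}$ is integral.
\end{proof}

\section{The prime 5 and the exact thresholds}

\begin{proposition}\label{P6}
{\rm(a)} If $s=2$ and $t$ is a positive multiple of $500$, then
$c_1,\dots,c_{13}$ are $5$-integral.

{\rm(b)} Let $s=3$ and $t=25x$, with $x$ a positive multiple of $4$. Then
$c_1,\dots,c_{17}$ are all $5$-integral if and only if $25\mid x$. In that
case $c_{18}$ is not $5$-integral.
\end{proposition}

\begin{proof}
In both parts Proposition~\ref{P3} applies. Thus $c_n$ is $5$-integral for
$n\le17$, $n\ne13,14$, and $c_k\equiv1\pmod{5^s}$ for $k=1,2,5,6,7,10,11$.

(a) Here $\beta^t\equiv1\pmod{5^4}$ if $5\nmid\beta$. In the terms
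\eqref{term} with $5\nmid\beta$, we have $\rho\equiv1\pmod5$ for $E_8-E_6$ and
$\rho\equiv1\pmod{25}$ for $E_{13}-E_{11}$. These terms drop out, leaving
\begin{alignat*}2
E_3&\equiv25(c_2+c_3)&&\pmod{5^3},\\
E_8-E_6&\equiv25(3c_2+3c_3+c_7+c_8)&&\pmod{5^3},\\
E_{13}-E_{11}&\equiv\tbinom{26}{13}^2c_{13}+125(c_2+c_3+3c_7+3c_8)&&\pmod{5^4}.
\end{alignat*}
Hence $c_2+c_3\equiv c_7+c_8\equiv0\pmod5$, and $c_{13}$ is $5$-integral.

(b) For $5\nmid\beta$ put $\ell(\beta)=\frac1{20}\log(\beta^4)$, with the
$5$-adic logarithm. Then $\beta^t\equiv1+125x\ell(\beta)\pmod{5^6}$. The
function $\ell$ takes products to sums, and its values at
$2,3,7,11,13,17,19,23$ are
\[
67,\ 44,\ -5,\ 17,\ 63,\ -34,\ 6,\ 2\pmod{125}.
\]
Write $c_k=1+125e_k$ for $k=1,5,6,10,11$. If $c_k$ is $5$-integral and
$\beta=B(n,k)$, the $k$th term of $E_n/125$ is congruent modulo $125$ to
\[
\beta^3\bigl(e_k-x\ell(\beta)\bigr),\qquad(\beta/5)^3c_k,\qquad\text{or}\qquad0,
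\]
according as $v_5(\beta)$ is $0$, $1$, or at least $2$. The table lists the
coefficients of the resulting expressions for $E_n/125$ modulo $125$. Blank
entries are zero. In rows $13,14,18$ the term $\binom{2n}n^3c_n/125$ is left
out. Row $n$ is valid as long as $c_1,\dots,c_{n-1}$ are $5$-integral.
\begin{center}\scriptsize\setlength{\arraycolsep}{2.5pt}
$\begin{array}{r|rr|rrrrrrrrrrr|l}
n&1&x&e_1&c_3&c_4&e_5&e_6&c_8&c_9&e_{10}&e_{11}&c_{15}&c_{16}&\text{outcome}\\\hline
1&&-36&8&&&&&&&&&&&e_1\equiv67x\\
3&91&-84&103&64&&&&&&&&&&c_3\equiv106+122x\\
4&21&&&77&119&&&&&&&&&c_4\equiv93+24x\\
5&54&-111&&53&1&8&&&&&&&&e_5\equiv45+62x\\
6&79&-20&88&56&&23&24&&&&&&&e_6\equiv50+109x\\
8&94&-36&123&67&&123&79&99&&&&&&c_8\equiv31+91x\\
9&79&-86&&36&82&8&&12&49&&&&&c_9\equiv28+87x\\
10&46&-2&&44&88&91&&123&91&91&&&&e_{10}\equiv25+95x\\
11&66&-57&93&103&&96&3&66&&1&68&&&e_{11}\equiv75+35x\\
13&116&-27&68&18&&96&103&101&&1&43&&&\text{total }70x\\
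14&121&-2&&64&53&91&&53&1&91&&&&\text{total }25x\\
15&95&-9&&91&42&103&&32&64&&&64&&c_{15}\equiv81+22x\\
16&93&-38&23&77&&68&14&114&&&&124&52&c_{16}\equiv116+17x\\
18&108&-57&63&116&&93&109&&&&&99&12&\text{total }75+95x
\end{array}$
\end{center}
Each outcome is obtained by substituting the preceding ones into its row.
For $n=13,14,18$ we have $v_5\binom{2n}n=2$, so $c_n$ is $5$-integral exactly
when the total vanishes modulo $125$. Row $13$ thus requires $25\mid x$.
When this holds, the total in row $14$ is $0$ and the total in row $18$ is $75$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose that $r\ne s$ and that $c_n$ is an integer for all $n\le N(s)$. Since
$c_1=2^t$, we have $t>0$. The equation $E_3=0$ gives $6^t\equiv1\pmod{5^s}$.
So $5^{s-1}\mid t$, and in particular $t\ge2s$.

For $s\ge4$, this contradicts Proposition~\ref{P4}.

For $s=3$, apply \eqref{three} with $p=17$. As $3$ is a primitive root modulo
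$17$, we get $16\mid t$. Thus $100\mid t$, and Proposition~\ref{P6}(b) gives a
contradiction.

For $s=2$, \eqref{three} with $p=7$ gives $6\mid t$, and then
Proposition~\ref{P5} gives $t\equiv12\pmod{18}$. Modulo $19$ we therefore have
$2^t\equiv3^t\equiv5^t\equiv11$ and $7^t\equiv1$. The equations
$E_1=\dots=E_5=0$ yield $(c_1,\dots,c_5)\equiv(11,3,10,9,9)$. The other
residues needed in Proposition~\ref{P2} are, for $k=1,\dots,m$,
\[
\begin{array}{c|l|l|l}
m&B(m,k)&B(m,k)^t&h_{m,k}\\\hline
4&1,14,7,13&1,11,1,7&9,0,2,15\\
5&11,1,9,3,5&1,1,7,11,11&1,17,4,12,15
\end{array}
\]
That proposition applies with $p=19$ and $m=4,5$, because $p-1-m\le14$. It
gives $11t\equiv0$ and $5t+8\equiv0\pmod{19}$, which are incompatible.

It remains to construct the exponents in the second assertion. Require
$t\equiv0\pmod9$ if $s=2$ and $t\equiv54\pmod{81}$ if $s=3$. If $s\ge4$,
require $t$ to lie in the class of Proposition~\ref{P4}. In each case $t$ is
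divisible by $9$ and by $3^{s-1}$. Require also that $t\ge4s$ and that $t$ be
divisible by the part prime to $3$ of $2500\prod_{p\le31}(p-1)p^{s-1}$.
Infinitely many $t$ meet these conditions. They satisfy $(p-1)p^{s-1}\mid t$
for every prime $p\le31$, since $27\nmid p-1$.

Let $n<N(s)$, so that $n\le17$. By Theorem~\ref{T1}, only primes $p\le31$ can
divide the denominator of $c_n$. Proposition~\ref{P3} excludes $p=2$, because
$v_2\binom{2n}n\le4$. It also excludes all $p\ge7$, and $p=5$ when $n\le7$,
because then $p^2\nmid\binom{2n}n$. Proposition~\ref{P6} excludes $p=5$ for
$s=2,3$. Propositions~\ref{P4} and~\ref{P5} exclude $p=3$. Hence $c_n$ is an
integer.
\end{proof}

\section{Back to Schmidt's numbers}

Now let $s=1$. We start from the form of the Pfaff--Saalsch\"utz identity on
which the proofs in \cite{GZ1,Th} rest:
$B(n,k)B(n,j)=\sum_l\gamma_j(k,l)B(n,l)$, where
\[
\gamma_j(k,l)=\binom{k+j}j\binom j{l-k}\binom lj
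=\binom{k+j}l\binom lk\binom lj.
\]
Iterating it gives
\[
c_n=\sum_{\mathbf k}T(\mathbf k),\qquad
T(\mathbf k)=\prod_{i=1}^{r-1}\gamma_j(k_i,k_{i+1}),\quad j=k_1.
\]
The sum is over integer vectors $\mathbf k=(k_1,\dots,k_r)$ with $k_r=n$ and
$0\le k_{i+1}-k_i\le j$. We compare $c_n$ with $c_{n/p}$ term by term, the
method used for Ap\'ery-type sums in \cite{Ge,Co,Sb}.

\begin{proof}[Proof of Theorem~\ref{T3}]
We may assume $a=v_p(n)$. Fix $\mathbf k$ and note that $j\ge1$. Put
$e=\min_iv_p(k_i)$ and $b=v_p(j)$. We claim that
\begin{equation}\label{val}
v_p(T(\mathbf k))\ge2(a-e).
\end{equation}
Suppose $e<a$, and let $m<r$ be the first index with $v_p(k_m)=e$. Recall that
$v_p\binom xy\ge v_p(x)-v_p(y)$. The factors of $T$ with $i<m$ have total
valuation at least $b-e$. Indeed, if $m=1$ then $b=e$, and if $m>1$ the first
form of $\gamma_j$ supplies $\binom j{k_m-k_{m-1}}$. By the second form, the
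product of the factors with $i\ge m$ is divisible by $\binom n{k_m}\binom nj$,
whose valuation is at least $(a-e)+(a-b)$. This proves \eqref{val}.

The terms with $e=0$ thus vanish modulo $p^{2a}$. The others correspond
bijectively to the terms of $c_{n/p}$ under $\mathbf k\mapsto\mathbf k/p$.
It suffices to show that $T(\mathbf k)\equiv T(\mathbf k/p)\pmod{p^{2a}}$ when
$e\ge1$. If $p^e$ divides $x$ and $y$, then
\[
\binom{x+y}y\bigg/\binom{(x+y)/p}{y/p}
=\prod_{0<i<y,\ p\nmid i}\Bigl(1+\frac xi\Bigr)
\]
is a $p$-adic unit. The factors indexed by $i$ and $y-i$ have product
$1+\frac{x(x+y)}{i(y-i)}$, and $i=y-i$ can occur only if $p^e=2$. So for
$p^e\ne2$ we have $T(\mathbf k)/T(\mathbf k/p)\equiv1\pmod{p^{2e}}$, and
\eqref{val} gives the desired congruence.

If $p^e=2$, the ratio is still $1$ modulo $2$, and one more factor $2$ is
needed. When $r\ge3$ or $a=1$, it is provided by the even number $\binom{2j}j$
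in
\[
\gamma_j(k_1,k_2)=\binom{2j}j\binom j{k_2-k_1}\binom{k_2}{k_1},
\]
since in those cases the proof of \eqref{val} uses at most one of the other
two binomials and nothing else from this factor. When $r=2$ and $a\ge2$, we
have $T(\mathbf k)=\binom{2j}n\binom nj^2$ with $4\mid2j$ and $4\mid n$. The
ratio is then $1$ modulo $4$, which again suffices.

For the last assertion, pair each divisor $d$ of $n$ having $v_p(d)=v_p(n)$
with $d/p$ in the M\"obius sum.
\end{proof}

Theorem~\ref{T1} leaves finitely many primes undecided for each pair $(r,s)$,
and we close with the question this suggests.

\begin{problem}
Let $r>s>1$. Does every odd prime divide the denominator of some
$c_n^{(r,s)}$?
\end{problem}

\end{document}
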